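\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ex}{ex}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[$K$-finite test vectors for exterior-square $L$-factors]{$K$-Finite Test Vectors for Archimedean Exterior-Square $L$-Factors}
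\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible generic representation of $\GL_m(F)$, with $F$ archimedean. Jo and Yadav wrote its exterior-square $L$-factor as a finite sum of Jacquet--Shalika integrals of smooth vectors. We prove that, for even $m$, it is a single integral of $K$-finite data, whereas for odd $m$ no $K$-finite vector gives even a nonzero polynomial multiple of it. For even $m\geq4$ we also show that polynomials times the Gaussian do not suffice as Schwartz functions, for every $\pi$ if $m\equiv4,6\pmod 8$ and for $\pi$ in general position otherwise.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

To obtain a completed automorphic $L$-function from an integral representation, one needs local data at each place whose zeta integral is the local $L$-factor. At an archimedean place one wants these data to be finite under the maximal compact subgroup $K$, as the components of classical automorphic forms are. For $\GL_n\times\GL_n$ and $\GL_n\times\GL_{n-1}$, Jacquet \cite[Theorem~2.7]{Jac} obtained the $L$-factor as a finite sum of integrals of $K$-finite data.

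For the exterior-square integrals of Jacquet and Shalika \cite{JS}, the archimedean functional equation and holomorphy after division by the $L$-factor are due to Jiang--Liu--Sun--Tian \cite{JLST}; see also \cite{Bel}. Jo and Yadav \cite[Theorems~1.1 and~1.2]{JY} then proved that the Asai and exterior-square $L$-factors are finite sums of zeta integrals. Their vectors come from repeated use of the Dixmier--Malliavin lemma, which leaves both the $K$-types and the number of terms uncontrolled.

For the Flicker and Bump--Friedberg integrals, $K$-finite test vectors are known in many cases \cite{CCI,HJ,HIM,LS}. For the Jacquet--Shalika integrals, Humphries and Jo \cite[\S1.3]{HJ} expected that $K$-finite test vectors do not exist, even in a weak sense that allows a polynomial factor. This is in line with a belief of Bump \cite[\S2.6]{Bum} and with the spherical computations of Ishii and Stade \cite{IS} for $\GL_n\times\GL_{n-2}$. In this paper we decide the question for all generic representations. The answer depends on the parity of the rank.

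Let $F=\R$ or $\C$, and let $K_r\subset\GL_r(F)$ be $\mathrm O(r)$ or $\mathrm U(r)$ accordingly. Fix any nontrivial unitary character $\psi$ of $F$. Let $\pi$ be an irreducible generic Casselman--Wallach representation of $\GL_m(F)$, where $m=2n$ or $2n+1$ and $n\geq1$, and let $\cW(\pi,\psi)$ be its Whittaker model. Let $\sigma$ be the permutation matrix that sends the $i$th and $(n+i)$th basis columns to the $(2i-1)$th and $(2i)$th, for $1\le i\le n$. Put
\[
u(X)=\begin{pmatrix}I_n&X\\0&I_n\end{pmatrix},\qquad
\Delta(g)=\begin{pmatrix}g&0\\0&g\end{pmatrix}.
\]
For odd $m$, we place these matrices in the upper left corner of $\GL_m(F)$. For $W\in\cW(\pi,\psi)$ and $\phi\in\cS(F^n)$, the Jacquet--Shalika integrals are
\begin{align*}
J(s,W,\phi)&=\iint W\bigl(\sigma u(X)\Delta(g)\bigr)\psi(-\tr X)\phi(e_ng)|\det g|_F^s\,dX\,dg&&(m=2n),\\
J(s,W)&=\iint W\bigl(\sigma u(X)\Delta(g)\bigr)\psi(-\tr X)|\det g|_F^{s-1}\,dX\,dg&&(m=2n+1).
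\end{align*}
Here $e_n=(0,\dots,0,1)$, the matrix $X$ runs over $M_n(F)$ modulo upper triangular matrices, and $g$ runs over $N_n\backslash\GL_n(F)$, with $N_n$ the upper unipotent subgroup. The integrals converge absolutely for $\Re s\gg0$ and continue meromorphically.

\begin{thm}\label{main1}
Let $m=2n$. For every $\pi$, there exist a $K_m$-finite $W\in\cW(\pi,\psi)$ and a $K_n$-finite $\phi\in\cS(F^n)$ such that
\[
L(s,\pi,\wedge^2)=J(s,W,\phi).
\]
\end{thm}

For odd $m$, the integral is linear in $W$, so \cite[Theorem~1.2]{JY} already gives a single smooth test vector. Such a vector is never $K_m$-finite.

\begin{thm}\label{main2}
Let $m=2n+1$. For every $\pi$, every $K_m$-finite $W\in\cW(\pi,\psi)$, every nonzero polynomial $P$ and every $b>0$, we have
\[
J(s,W)\not\equiv P(s)\,b^s\,L(s,\pi,\wedge^2).
\]
\end{thm}

Thus a $K$-finite test vector exists if and only if $m$ is even. Our last result concerns the shape of $\phi$ in Theorem~\ref{main1}. Put $d=[F:\R]$. A Schwartz function is \emph{standard} if it is a polynomial in $x,\bar x$ times $e^{-d\pi\|x\|^2}$. These are the functions used in Jacquet's theorem.

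\begin{thm}\label{main3}
Let $m=2n\geq4$. Write $\pi$ as a quotient of a principal series induced from characters $\xi_1,\dots,\xi_m$, with $\xi_i(t)=t^{\nu_i}$ for $t>0$. Suppose that a finite sum of integrals $J(s,W,\phi)$, with $W$ $K_m$-finite and $\phi$ standard, equals $P(s)b^sL(s,\pi,\wedge^2)$ for a nonzero polynomial $P$ and some $b>0$. Then both of the following hold.
\begin{enumerate}
\item We have $m\equiv0$ or $2\pmod8$.
\item For some $n$-element subset $I$ of $\{1,\dots,m\}$, the multisets
\[
\{\nu_i+\nu_j:i<j,\ i,j\in I\}\quad\text{and}\quad\{\nu_i+\nu_j:i<j,\ i,j\notin I\}
\]
coincide in $\C/\Z$.
\end{enumerate}
\end{thm}

The literal analogue of Jacquet's theorem is therefore false in every rank $m\geq3$. We do not decide whether standard functions can suffice for the special representations that satisfy both (1) and (2).

Here is the idea of Theorem~\ref{main1}. Changing $\phi$ radially multiplies $J(s,W,\phi)$ by any entire function that decays rapidly in vertical strips. So it is enough to solve a B\'ezout equation with such coefficients, and this requires a \emph{lower} bound for the integrals of $K$-finite data. We translate $W$ by $\diag(tI_n,I_n)$ and obtain a finite system of differential equations in $t$. Its connection matrix between $t=1$ and $t=0$ is entire in $s$ of order less than one. At $t=0$ we find Rankin--Selberg integrals for $\GL_n\times\GL_n$, which decay like an $L$-factor of degree $n^2$. The exterior square has degree $n(2n-1)$, which is larger for $n\geq2$, and the difference gives the required bound. The same system proves Theorem~\ref{main3}. For Theorem~\ref{main2}, we realize a shift of $s$ by a differential operator whose order is too small for the integral to grow as fast as the $L$-factor.

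Section~\ref{s2} collects notation and known results, and Section~\ref{s3} studies the differential system. The three theorems are proved in Sections~\ref{s4}, \ref{s5} and~\ref{s6}. Section~\ref{s7} gives the global consequence.

\section{Preliminaries}\label{s2}

\subsection{Basic notation}
Let $\g_r$ be the complexified Lie algebra of the real group $\GL_r(F)$. Put $\g=\g_m$, and let $U_k(\g)$ be the usual filtration of $U(\g)$. We write $V=\cW(\pi,\psi)$, $V_0$ for its $K_m$-finite vectors, $R$ for right translation, and $\omega_\pi$ for the central character. We abbreviate $L(s)=L(s,\pi,\wedge^2)$ and $J^\circ=J/L$.

Let $\cO$ be the ring of entire functions of order less than $1$, and let $\cF$ be its field of fractions. Both are stable under translation. Put $h=2/d$. An $L$-factor of degree $r$ over $F$ is a product of $r$ factors $\Gamma_F(s+a)$, and $\Gamma_F(s+h)=(s/2\pi)\Gamma_F(s)$. By Stirling's formula, at infinity in a vertical strip its absolute value is
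\begin{equation}\label{stirling}
|\Im s|^{O(1)}\exp\bigl(-\tfrac{\pi dr}{4}|\Im s|\bigr).
\end{equation}

For a tuple $\xi=(\xi_1,\dots,\xi_r)$ of characters of $F^\times$, write $|\xi_i|=|\cdot|_F^{\ex\xi_i}$. Let $I(\xi)$ be the principal series obtained by normalized induction from the lower triangular Borel subgroup. For $f\in I(\xi)$, let $W_f$ and $W_f^-$ be the Whittaker functions for $\psi$ and $\psi^{-1}$ given by the Jacquet integral. By Casselman's subrepresentation theorem, $\pi$ is a quotient of some $I(\xi)$, which we fix. The Whittaker functional on $I(\xi)$ is unique up to scalars, so it factors through $\pi$. Hence $V=\{W_f:f\in I(\xi)\}$.

\emph{In Sections~\ref{s2}--\ref{s4} and~\ref{s6} we assume that $m=2n\geq4$, unless stated otherwise.}

Let $\cS_0$ be the space of standard functions with $\phi(zx)=\omega_\pi(z)^{-1}\phi(x)$ for $z\in K_1$. The other $K_1$-eigenspaces contribute zero to $J$. The theory of spherical harmonics gives
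\[
\cS_0=\bigoplus_{j\geq0}\C[\|x\|^2]\,\cH_j .
\]
Here $\cH_j$ consists of the elements of $\cS_0$ whose polynomial factor is harmonic and homogeneous of degree $\kappa+2j$, where $\kappa$ is the least degree that occurs. As $n\geq2$, the $\cH_j$ are nonzero, irreducible and pairwise inequivalent under $K_n$. On the top-degree term of the polynomial factor, the operators $x_i\partial_j\in\g_n$ act as nonzero multiples of $x_i\bar x_j$. Hence $U_k(\g_n)\cH_0$ is the part of $\cS_0$ of degree at most $\kappa+2k$, and $\cH_0$ generates $\cS_0$. We put
\[
\cM=V_0\otimes\cS_0,\qquad
\cJ_0=\operatorname{span}_\C\{J(s,W,\phi):W\in V_0,\ \phi\in\cS_0\}.
\]

\subsection{Families of local integrals and their functional equations}

\begin{thm}[{\cite[Theorem~1.1]{JLST}}]\label{jlst}
The function $J^\circ(s,W,\phi)$ is entire in $s$ and continuous on $\C\times V\times\cS(F^n)$. For any $\xi$ and $f\in I(\xi)$, the integral $J(s,W_f,\phi)$ converges absolutely if $\Re s>-2\min\ex\xi_i$. Its quotient by $L(s,\wedge^2\xi)$ extends to a continuous function of $(s,\xi,f|_{K_m},\phi)$ that is holomorphic in $(s,\xi)$. In both settings, the normalized integral times the exterior-square $\varepsilon$-factor is a normalized Jacquet--Shalika integral at $1-s$ for the dual parameter.
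\end{thm}

The convergence rests on the Whittaker estimates of \cite[\S\S2.5--2.7]{BP} and is locally uniform in $(\Re s,\xi)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The entire functions in $L^{-1}\cJ_0$ have no common zero.
\item In each vertical strip, $J^\circ(s,W,\phi)=O(e^{C|\Im s|})$ for some $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem~1.2]{JY}, we have $1=\sum_iJ^\circ(s,W_i,\phi_i)$ for finitely many $W_i\in V$ and $\phi_i\in\cS(F^n)$. Part (1) follows from continuity and the density of $V_0$ and of the standard functions.

For (2) we use the maximum principle, in the spirit of \cite[\S2.8]{BP}. Write $W=W_f$ and $\xi=\xi^0|\cdot|_F^\mu$, with $\xi^0$ unitary and $\mu\in\R^m$. Keeping $f|_{K_m}$ fixed, let $Z(s,\lambda)$ be the normalized integral for $I(\xi^0|\cdot|_F^\lambda)$. By Theorem~\ref{jlst} and \eqref{stirling}, $Z(s,\lambda)=O(e^{C|\Im s|})$ when $(\Re s,\lambda)$ stays in a compact subset of
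\[
\{\Re s>-2\min\Re\lambda_i\}\ \cup\ \{\Re s<1-2\max\Re\lambda_i\}.
\]
Given the strip $|\Re s|\leq a$, choose $A>a+1+4\max|\mu_i|$. Consider
\[
z\longmapsto Z\bigl(s+z,(1+z^2/A^2)\mu\bigr)\quad\text{on}\quad\{z=x+iy:|x|\leq A,\ y^2\leq A^2+x^2\}.
\]
The real part of $1+z^2/A^2$ lies in $[0,2]$ and vanishes on the two curved sides. So the whole boundary maps into the union above. The maximum principle bounds $Z(s,\mu)$, and \eqref{stirling} gives (2).
\end{proof}

\subsection{Rankin--Selberg integrals}
For Whittaker functions $W',W''$ on $\GL_n(F)$ with respect to $\psi,\psi^{-1}$, put
\[
\Psi(s,W',W'',\phi)=\int_{N_n\backslash\GL_n(F)}W'(g)W''(g)\phi(e_ng)|\det g|_F^s\,dg.
\]

\begin{thm}[{\cite[Theorem~2.7 and its proof]{Jac}}]\label{jacquet}
Let $\tau',\tau''$ be irreducible generic representations of $\GL_n(F)$. Their integrals $\Psi(s,W',W'',\phi)$, with $W',W''$ $K_n$-finite and $\phi$ standard, span $\C[s]\,b_1^sL(s,\tau'\times\tau'')$. Here $b_1>0$ depends only on $n$ and $\psi$.
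\end{thm}

For the standard $\psi$ one has $b_1=1$. The general case follows by translating $W'$ and $W''$ on the left by a diagonal matrix.

Write $\xi=(\xi',\xi'')$ with $\xi',\xi''$ of length $n$. Take $K_n$-finite vectors $f'\in I(\xi')$ and $f''\in I(\xi'')$, and a $(K_n\times K_n)$-finite $\varphi\in C_c^\infty(M_n(F))$. There is a unique $f\in I(\xi)$, supported where the upper left $n\times n$ block is invertible, such that
\[
f\bigl(\diag(g',g'')u(X)\bigr)=|\det g'|_F^{-n/2}|\det g''|_F^{n/2}f'(g')f''(g'')\varphi(X).
\]
We call $f$ and $W_f$ \emph{elementary}. They are finite under $K_n\times K_n$, though not under $K_m$. Put $a(t)=\diag(tI_n,I_n)$ and $\widehat\varphi(t)=\int\varphi(X)\psi(-t\tr X)\,dX$.

\begin{lemma}\label{mult}
There are $c\in\C^\times$ and $\lambda\in\C$ depending on $\xi$, and $b_2>0$ depending only on $n$ and $\psi$, such that for elementary $f$ and $t>0$,
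\[
J\bigl(s,R(a(t))W_f,\phi\bigr)=c\,b_2^s\,t^\lambda\widehat\varphi(t)\,
\frac{L(s,\wedge^2\xi')}{L(1-s,\wedge^2\xi'^{-1})}\,\Psi(s,W_{f'},W^-_{f''},\phi).
\]
\end{lemma}

\begin{proof}
Translation by $a(t)$ replaces $\varphi(X)$ by a fixed power of $t$ times $\varphi(X/t)$. So we may take $t=1$. Suppose first that the $\ex\xi_i$ are strictly increasing and close to $0$, and that $\Re s$ is close to $1/2$. Let $w_n$ be the long Weyl element and put $\mathbf 1=(1,\dots,1)$. By \cite[Theorems~1.3 and~1.5]{JLST}, the integral
\[
\int_{\GL_n(F)}\int_{M_n(F)}f\bigl(\diag(I_n,w_n)u(X)\Delta(g)\bigr)\psi(-\tr X)\phi(\mathbf 1g)|\det g|_F^s\,dX\,dg
\]
converges absolutely and equals $J(s,W_f,\phi)\prod_{i<j\leq m-i}\gamma(s,\xi_i\xi_j,\psi)$. For elementary $f$, this integral is
\[
\widehat\varphi(1)\int_{\GL_n(F)}f'(g)f''(w_ng)\phi(\mathbf 1g)|\det g|_F^s\,dg.
\]
The last integral runs over the open orbit of $\GL_n(F)$ on pairs of flags together with a vector. By \cite[Lemma~1.1 and Theorem~1.6]{LLSS}, it equals
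\[
c_0(\xi)\,b^s\,\Psi(s,W_{f'},W^-_{f''},\phi)\prod_{i+j\leq n}\gamma(s,\xi_i\xi_{n+j},\psi).
\]
Here $c_0(\xi)b^s$ accounts for a sign and for the change of base point; $c_0$ is holomorphic without zeros, and $b>0$ is independent of $\xi$.

The quotient of the two products of $\gamma$-factors is $\gamma(s,\wedge^2\xi',\psi)$, which proves the formula in this range. Keep $\varphi$, $f'|_{K_n}$ and $f''|_{K_n}$ fixed. Both sides are then holomorphic in $(s,\xi)$ for $\Re s>-2\min\ex\xi_i$, so the formula holds for all $\xi$.
\end{proof}

\section{A Differential System}\label{s3}

Let $\uu\subset\g$ be the complexified Lie algebra of $\{u(X)\}$. Put $H=\diag(I_n,0)\in\g$ and $\theta=t\,d/dt$. For $v=W\otimes\phi$, set
\[
J(s,t;v)=J\bigl(s,R(a(t))W,\phi\bigr),
\]
and extend linearly. We let $s$ vary in a closed disc $\Omega$ far to the right; identities between meromorphic functions of $s$ then extend to $\C$.

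Let $\GL_n(F)$ act on $V\otimes\cS(F^n)$ through $\Delta$ on the first factor and by right translation on the second. Changes of variables in the integral give
\begin{equation}\label{equiv}
\begin{gathered}
J(s,t;u(X)v)=\psi(t\tr X)J(s,t;v),\qquad J(s,t;gv)=|\det g|_F^{-s}J(s,t;v),\\
J(s,t;Hv)=\theta J(s,t;v).
\end{gathered}
\end{equation}
Thus elements of $\uu$ act on $J$ as constant multiples of $t$, and elements of the diagonal $\g_n$ act as constant multiples of $s$.

Choose a finite-dimensional $K_m$-stable subspace $V^0$ generating $V_0$. Filter $\cM$ by $\cM_k=U_k(\g\oplus\g_n)(V^0\otimes\cH_0)$, where the two summands act on the two factors.

\begin{lemma}\label{finite}
There are finitely many $v_i\in\cM_{k_i}$ such that, for every $k$ and $v\in\cM_k$,
\[
J(s,t;v)=\sum_iP_i(s,t)J(s,t;v_i)
\]
with polynomials $P_i$ of total degree at most $k-k_i$. In particular, $\cJ_0$ is a finitely generated $\C[s]$-module.
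\end{lemma}

\begin{proof}
The graded module $\gr\cM$ is finitely generated over $S(\g\oplus\g_n)$ and is killed by the Lie algebra of $K_m\times K_n$. Let $\mathfrak p_r$ be the complexification of the space of Hermitian $r\times r$ matrices over $F$. It consists of the complex symmetric matrices if $F=\R$, and of all complex matrices if $F=\C$. The trace form makes $\gr\cM$ a module over the polynomial functions of $(\zeta,\eta)\in\mathfrak p_m\times\mathfrak p_n$. On its support, $\zeta$ is nilpotent because $V_0$ has an infinitesimal character. Also $\eta$ has rank at most one, because its entries act as a fixed multiple of the $x_i\bar x_j$.

Let $\mathfrak s$ be the sum of $\uu$ and the diagonal $\g_n$, and put $Q=\gr\cM/\mathfrak s\gr\cM$. The equations given by $\mathfrak s$ say that $\zeta=\diag(A,-A-\eta)$ for some $A$. Hence $Q$ is a finitely generated $K_n$-equivariant module over the polynomials in $(A,\eta)$. On its support, $A$ and $A+\eta$ are nilpotent, and $\eta=x\,{}^ty$ for some columns $x,y$. The identity
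\[
z^n=\det(z+A+\eta)=z^n\bigl(1+{}^ty(z+A)^{-1}x\bigr)
\]
shows that ${}^tyA^jx=0$ for all $j\geq0$. So the trace of every nonempty word in $A$ and $\eta$ vanishes on the support, and acts nilpotently on $Q$. These traces generate the ring of $K_n$-invariant polynomials \cite{Pro}. By Hilbert's finiteness theorem, that ring is finitely generated and $Q^{K_n}$ is a finite module over it. Therefore $Q^{K_n}$ is finite-dimensional.

Lift a homogeneous basis of $Q^{K_n}$ to elements $v_i\in\cM_{k_i}$. Let $v\in\cM_k$. By \eqref{equiv}, we may replace $v$ by its average over $K_n$. Then
\[
v\in\sum_{k_i=k}\C v_i+\mathfrak s\cM_{k-1}+\cM_{k-1},
\]
and the formula follows from \eqref{equiv} by induction on $k$. Finally, \eqref{equiv} shows that $\cJ_0$ is stable under multiplication by $s$.
\end{proof}

The next lemma and the continuation after it follow the usual method for asymptotic expansions along a parabolic subgroup; see \cite[\S4.4]{W1} and \cite[\S15.2]{W2}. What matters here is that $D$ has order at most $N-1$.

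\begin{lemma}\label{ode}
There are a monic polynomial $p$ of degree $N\geq2$ and an element $D\in U_{N-1}(\g)$ such that
\[
p(\theta)J(s,t;v)=t\,J(s,t;Dv)\qquad\text{for all }v\in V\otimes\cS(F^n).
\]
The element $D$ is independent of $\pi$, and $p$ depends polynomially on the infinitesimal character.
\end{lemma}

\begin{proof}
Let $N$ be the order of the Weyl group of $\g$. The coefficient of $x^{N-k}$ in $\prod_w(x-wH)$ is a Weyl invariant of degree $k$. Apply the Harish-Chandra isomorphisms for $\g$ and for the Levi subalgebra $\g_n\oplus\g_n$. We obtain a constant $c$ and central elements $z_k\in U_k(\g)$, with $z_0=1$, such that
\[
\sum_{k=0}^Nz_k(H+c)^{N-k}\in\uu U(\g)\cap U_N(\g)=\uu\,U_{N-1}(\g).
\]
The left side acts on $V$ as a monic polynomial $p(H)$. Now use \eqref{equiv}.
\end{proof}

Fix $\phi$. By continuity and moderate growth, there are $c_1>0$ and a continuous seminorm on $V$ with $|J(s,t;W\otimes\phi)|\leq t^{-c_1}\|W\|$ for $s\in\Omega$ and $0<t\leq1$. Thus
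\[
\widehat J(s,w;v)=\int_0^1J(s,t;v)\,t^w\,\frac{dt}t
\]
converges for $\Re w>c_1$. Lemma~\ref{ode} and integration by parts give polynomials $p_j$ with
\begin{equation}\label{cont}
p(-w)\widehat J(s,w;v)=\widehat J(s,w+1;Dv)+\sum_{j<N}p_j(w)J(s,1;H^jv).
\end{equation}
This continues $\widehat J$ meromorphically in $w$, with poles in a discrete set that is independent of $s$ and $v$. By a \emph{polar coefficient} of $v$ we mean a coefficient of the principal part of $\widehat J(s,\cdot\,;v)$ at some point $w_0$. It is a function of $s$. Let $\cR$ be the span of the polar coefficients of all $v\in\cM$.

\begin{prop}\label{connection}
We have $\cR\subset\cO\cdot\cJ_0$ and $\cJ_0\subset\cF\cdot\cR$, where the products denote spans.
\end{prop}

\begin{proof}
Let $Y(s,t)$ be the column with entries $J(s,t;H^jv_i)$, where $0\leq j<N$. Apply Lemma~\ref{ode} to $v_i$, and Lemma~\ref{finite} to $Dv_i\in\cM_{k_i+N-1}$. This gives a system
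\begin{equation}\label{system}
\theta Y=\Bigl(B_0+\sum_{k\geq1}t^kB_k(s)\Bigr)Y.
\end{equation}
Here $B_0$ is a direct sum of companion matrices of $p$, the sum is finite, and the $B_k$ are polynomial in $s$. For $k\geq1$, the nonzero entries of $B_k$ lie in rows $(i,N-1)$ and columns $(l,0)$, and such an entry has degree at most $k_i-k_l+N-1$. Let $\Phi(s,t)$ be the fundamental matrix with $\Phi(s,1)=1$. It is entire in $s$, and $Y(s,t)=\Phi(s,t)Y(s,1)$.

Put $\alpha=1-1/N$, and let $|s|\leq\rho$ with $\rho\geq2$. Multiply the coordinate $(i,j)$ by $\rho^{-k_i-j\alpha}$. Since $N-1=N\alpha$, all coefficients of the rescaled system are $O(\rho^\alpha)$ for $0<t\leq1$. Gronwall's inequality gives
\[
\|\Phi(s,t)\|\leq\rho^{C}t^{-C\rho^\alpha}.
\]
For a large fixed $C'$ and $t\leq\rho^{-C'}$, the matrix in \eqref{system} has norm at most $c_2=\|B_0\|+1$. We use the preceding bound for $t\geq\rho^{-C'}$, and Gronwall's inequality with the constant $c_2$ for smaller $t$. The result is
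\[
\|\Phi(s,t)\|\leq\exp(C''\rho^\alpha\log\rho)\,t^{-c_2}\qquad(0<t\leq1).
\]
Hence $\widehat\Phi(s,w)=\int_0^1\Phi(s,t)t^w\,dt/t$ is entire in $s$ of order at most $\alpha$, uniformly for $\Re w\geq c_2+1$. It is continued in $w$ by
\[
(w+B_0)\widehat\Phi(s,w)=1-\sum_{k\geq1}B_k(s)\widehat\Phi(s,w+k).
\]
So all its Laurent coefficients in $w$ are matrices over $\cO$. Every polar coefficient of $Y$ is therefore such a matrix applied to $Y(s,1)$. By Lemma~\ref{finite}, every element of $\cR$ is a $\C[s]$-combination of entries of polar coefficients of $Y$. This proves the first inclusion.

Fix $s$. The system \eqref{system} has a regular singularity at $t=0$. A nonzero solution thus has a nonzero convergent expansion in terms $t^\lambda(\log t)^j$, so its Mellin transform has a pole. Hence the polar coefficients of $\widehat\Phi(s,\cdot)$ have no common kernel. Finitely many of their rows therefore form a square matrix over $\cO$ with nonzero determinant. By Cramer's rule, the entries of $Y(s,1)$ lie in $\cF\cdot\cR$. They generate $\cJ_0$ over $\C[s]$, which gives the second inclusion.
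\end{proof}

The passage between $t=0$ and $t=1$ is related in spirit to the Gevrey operators of Goodman and Wallach \cite{GW}, which turn conical vectors into Whittaker vectors.

\begin{lemma}\label{replace}
Let $Q_k$ be the image of $V_0$ in $V/\overline{\uu^kV}$.
\begin{enumerate}
\item The space $Q_k$ contains every $(K_n\times K_n)$-finite vector of $V/\overline{\uu^kV}$.
\item Fix $\phi$ and $w_0$. For large $k$, the polar coefficients of $W\otimes\phi$ at $w_0$ depend only on the image of $W$ in $V/\overline{\uu^kV}$.
\end{enumerate}
In particular, the polar coefficients of $W\otimes\phi$ lie in $\cR$ if $W$ is elementary and $\phi$ is standard.
\end{lemma}

\begin{proof}
The Jacquet module $V_0/\uu V_0$ is a Harish-Chandra module for $\GL_n(F)\times\GL_n(F)$ \cite[\S4.3]{W1}. So is $V_0/\uu^kV_0$, since $\uu^jV_0/\uu^{j+1}V_0$ is a quotient of $\uu^{\otimes j}\otimes V_0/\uu V_0$. Thus each $(K_n\times K_n)$-isotypic component of $Q_k$ is finite-dimensional. It is also dense in the corresponding component of $V/\overline{\uu^kV}$, and (1) follows.

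By \eqref{cont}, the polar coefficients are continuous in $W$. If $W\in\uu^kV$, then $J(s,t;W\otimes\phi)=O(t^{k-c_1})$ by \eqref{equiv}. In that case $\widehat J$ is holomorphic for $\Re w>c_1-k$. This proves (2).
\end{proof}

Put $b_0=b_1b_2$. We can now prove the lower bound.

\begin{prop}\label{large}
The module $\cO\cdot L^{-1}\cJ_0$ contains an entire function $E$ such that, at infinity in each vertical strip,
\[
|E(s)|=|\Im s|^{O(1)}\exp\bigl(\tfrac{\pi d}{4}\,n(n-1)\,|\Im s|\bigr).
\]
\end{prop}

\begin{proof}
Choose irreducible subrepresentations $\tau'$ of $\{W_{f'}:f'\in I(\xi')\}$ and $\tau''$ of $\{W^-_{f''}:f''\in I(\xi'')\}$. They are generic, and their $K_n$-finite vectors come from $K_n$-finite $f'$ and $f''$. Choose $\varphi$ with $\widehat\varphi(0)=1$, and take the residue at $w=-\lambda$ of the Mellin transform of the formula in Lemma~\ref{mult}. By Lemma~\ref{replace} and Theorem~\ref{jacquet},
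\[
b_0^s\,\frac{L(s,\wedge^2\xi')}{L(1-s,\wedge^2\xi'^{-1})}\,L(s,\tau'\times\tau'')\in\cR.
\]
Let $E$ be this function divided by $L(s)$. It lies in $\cO\cdot L^{-1}\cJ_0$ by Proposition~\ref{connection}, so it is entire. The estimate follows from \eqref{stirling}, because $n(2n-1)-n^2=n(n-1)$.
\end{proof}

\section{Proof of Theorem 1.1}\label{s4}

\begin{lemma}\label{multiplier}
Let $A$ be entire and rapidly decreasing in vertical strips. There is a $K_n$-equivariant operator $\phi\mapsto A\star\phi$ on $\cS(F^n)$ such that $J(s,W,A\star\phi)=A(s)J(s,W,\phi)$ for all $W\in V$.
\end{lemma}

\begin{proof}
By Mellin inversion, $A(s)=\int_0^\infty\beta(a)a^{-dns}\,da/a$ for a continuous $\beta$ that is $O(a^k)$ for every $k\in\Z$. The integral
\[
(A\star\phi)(x)=\int_0^\infty\beta(a)\omega_\pi(a)\phi(ax)\,\frac{da}a
\]
converges in $\cS(F^n)$. Apply \eqref{equiv} with $g=aI_n$.
\end{proof}

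The following interpolation lemma is a variant of \cite[Proposition~12.1]{Jac}.

\begin{lemma}\label{interp}
Let $B$ and $\Lambda$ be entire functions without common zeros, and suppose that $B$ has finitely many zeros in each vertical strip. Then there is an entire function $A$ such that $(1-A\Lambda)/B$ is entire and $A(s)=O(e^{-(\Im s)^2/2})$ in each vertical strip.
\end{lemma}

\begin{proof}
Let $z_1,z_2,\dots$ be the distinct zeros of $B$, with multiplicities $m_1,m_2,\dots$. Let $\epsilon_k$ be the sign of $\Re z_k$. Define successively
\[
A_k(s)=P_k(s)\,e^{s^2+\epsilon_kN_k(s-z_k)}\prod_{i<k}(s-z_i)^{m_i}.
\]
Here $P_k$ is the polynomial of degree less than $m_k$ for which $A_1+\dots+A_k-1/\Lambda$ vanishes to order at least $m_k$ at $z_k$. The coefficients of $P_k$ are polynomials in $N_k$. We can therefore choose $N_k$ so large that
\[
|A_k(s)|\leq2^{-k}e^{-(\Im s)^2/2}\qquad\text{for }|\Re s|\leq|\Re z_k|-1.
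\]
A given vertical strip lies in all but finitely many of these strips. So $A=\sum_kA_k$ has the required properties.
\end{proof}

To obtain a single integral, we shall place the terms of a sum in different $K_n$-types. Fix nonzero vectors $\phi_j\in\cH_j$ for $j\geq0$.

\begin{lemma}\label{types}
The integrals $J(s,W,\phi_0)$, $W\in V_0$, span $\cJ_0$ over $\C[s]$. For each $j$, the integrals $J(s,W,\phi_j)$, $W\in V_0$, span $\C(s)\cdot\cJ_0$ over $\C(s)$.
\end{lemma}

\begin{proof}
In either case, let $\mathcal X$ be the set of $\phi\in\cS_0$ such that $J(s,W,\phi)$ lies in the given span for all $W\in V_0$. By \eqref{equiv}, $\mathcal X$ is a nonzero $(\g_n,K_n)$-submodule. Since $\cH_0$ generates $\cS_0$, it is enough to show that $\cH_0\subset\mathcal X$. In the first case this is clear.

In the second case, note that the image of $U(\g_n)$ is closed under formal adjoints in $L^2(F^n)$. If $\mathcal X$ were orthogonal to $\cH_0$, it would be orthogonal to $\cS_0$, which is impossible. So $\mathcal X$ meets the isotypic component
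\[
\C[\|x\|^2]\cH_0=\C[Z]\cH_0,
\]
where $Z$ generates the real dilations. By Schur's lemma, $\mathcal X\supset q(Z)\cH_0$ for a nonzero polynomial $q$. Applying $Z$ to $\phi$ multiplies $J$ by a nonconstant linear function of $s$. As we may divide by nonzero polynomials in $s$, we get $\cH_0\subset\mathcal X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
If $n=1$, choose $W\in V_0$ with $W(1)=1$. Then $J$ is Tate's integral for $\omega_\pi$, and a standard $\phi$ works. Now let $n\geq2$.

By Lemma~\ref{finite}, the space $\C(s)\cdot\cJ_0$ has finite dimension $r$. By Lemma~\ref{types}, we can choose $W_1,\dots,W_r\in V_0$ one after another so that the $J(s,W_j,\phi_j)$ form a basis. Put $\Lambda_j(s)=J^\circ(s,W_j,\phi_j)$. Clearing denominators in Proposition~\ref{large}, we find a nonzero polynomial $q$ and $M_j\in\cO$ with
\[
B:=qE=\sum_{j=1}^rM_j\Lambda_j .
\]
The function $B$ grows exponentially at infinity in each vertical strip. In particular, it has finitely many zeros there.

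By Lemmas~\ref{finite} and~\ref{types}, there is a finite-dimensional subspace $V^1\subset V_0$ such that the $J(s,W,\phi_0)$, $W\in V^1$, generate $\cJ_0$ over $\C[s]$. By Lemma~\ref{basic}(1), the linear form $W\mapsto J^\circ(z,W,\phi_0)$ is nonzero on $V^1$ for every $z\in\C$. Countably many hyperplanes do not cover $V^1$. So there is $W_0\in V^1$ such that $\Lambda_0(s)=J^\circ(s,W_0,\phi_0)$ has no zero in common with $B$.

Apply Lemma~\ref{interp} to $B$ and $\Lambda_0$, and call the resulting function $A_0$. Put
\[
A_j=M_j\,\frac{1-A_0\Lambda_0}{B}\qquad(1\leq j\leq r).
\]
These functions are entire, and $\sum_{j=0}^rA_j\Lambda_j=1$. In a vertical strip, $A_0\Lambda_0$ is bounded by Lemma~\ref{basic}(2), the function $1/B$ decays exponentially, and $M_j$ has order less than $1$. Hence every $A_j$ is rapidly decreasing in vertical strips.

Replace each $W_j$ by its projection to the $\cH_j^\vee$-isotypic component under $\Delta(K_n)$. By \eqref{equiv}, this does not change $\Lambda_j$, and it makes $J(s,W_i,\phi_j)=0$ for $i\neq j$. Set
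\[
W=\sum_{j=0}^rW_j,\qquad\phi=\sum_{j=0}^rA_j\star\phi_j .
\]
Then $W$ is $K_m$-finite and $\phi$ is $K_n$-finite. Lemma~\ref{multiplier} gives $J^\circ(s,W,\phi)=\sum_jA_j\Lambda_j=1$.
\end{proof}

\section{Proof of Theorem 1.2}\label{s5}

In this section $m=2n+1\geq3$. Recall that $h=2/d$.

\begin{prop}\label{shift}
There is $D\in U_{2n^2}(\g)$ such that $J(s+h,W)=J(s,DW)$ for all $W\in V$.
\end{prop}

\begin{proof}
Let $E_{ab}\in\g$ be the matrix units, taken in the holomorphic summand if $F=\C$. Put $\ell(W)=W(1)$. There is $c\neq0$ such that $\ell\circ E_{ab}=c\,\delta_{b,a+1}\ell$ for $a<b$. For $1\leq a<m$, define
\[
T_a^{(1)}=E_{am},\qquad T_a^{(k+1)}=\sum_{b<m}T_b^{(k)}E_{ab}\in U_{k+1}(\g).
\]
For $y\in\GL_{m-1}(F)$, induction on $k$ gives
\begin{equation}\label{cov}
\Ad(y)T_a^{(k)}=\sum_{b<m}y_{ba}T_b^{(k)}.
\end{equation}
In particular, $[E_{ab},T_b^{(k)}]=T_a^{(k)}$. We claim that
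\begin{equation}\label{tri}
\ell\circ T_a^{(k)}=0\quad(a<m-k),\qquad \ell\circ T_{m-k}^{(k)}=c^k\ell .
\end{equation}
This is clear for $k=1$. Assume it for $k$, and let $a\leq m-k-1$. Only the terms with $b\geq m-k$ contribute to $\ell\circ T_a^{(k+1)}$. For them $b>a$, and
\[
\ell\circ T_b^{(k)}E_{ab}=\ell\circ\bigl(E_{ab}T_b^{(k)}-T_a^{(k)}\bigr)=c\,\delta_{b,a+1}\,\ell\circ T_b^{(k)}.
\]
This proves \eqref{tri} for $k+1$.

Now consider the alternating sum
\[
\Theta=\sum_{w\in S_n}\operatorname{sgn}(w)\,T_{w(n)}^{(2)}T_{w(n-1)}^{(4)}\cdots T_{w(1)}^{(2n)}\in U_{n(n+1)}(\g).
\]
By \eqref{cov}, $\Ad(u(X)\Delta(g))\Theta=(\det g)\,\Theta$. Moreover, $\Ad(\sigma)$ replaces each lower index $i$ by $2i-1$. Apply \eqref{tri} to the factors of $\Ad(\sigma)\Theta$ from left to right. Only $w=1$ survives, so $\ell\circ\Ad(\sigma)\Theta=c^{n(n+1)}\ell$. Since $(\Theta W)(y)=\ell\bigl((\Ad(y)\Theta)R(y)W\bigr)$, we obtain
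\[
(\Theta W)\bigl(\sigma u(X)\Delta(g)\bigr)=c^{n(n+1)}(\det g)\,W\bigl(\sigma u(X)\Delta(g)\bigr).
\]
Let $\overline\Theta$ be the antiholomorphic analogue of $\Theta$ if $F=\C$, and $\Theta$ itself if $F=\R$. It multiplies in the same way by $\overline{\det g}$. As $\det g\cdot\overline{\det g}=|\det g|_F^h$, the integral $J(s,\Theta\overline\Theta W)$ is a nonzero constant multiple of $J(s+h,W)$.

It remains to lower the order. The element $\diag(I_n,0_{n+1})$ acts on $\g$ with weights $1,0,-1$. The weight-one space $\uu'$ is the nilradical of the standard parabolic subalgebra of type $(n,n+1)$. The element $\Theta\overline\Theta$ has weight $2n$ and order at most $2n^2+2n$. By the Poincar\'e--Birkhoff--Witt theorem,
\[
\Theta\overline\Theta\in(\uu')^{2n}\,U_{2n^2}(\g).
\]
Finally, $J(s,\cdot)$ transforms under $\uu'$ by a character that is independent of $s$. Indeed, $u(X)$ acts by $\psi(\tr X)$. The part of the nilradical in the last column acts trivially, because conjugation by $\sigma u(X)\Delta(g)$ moves it to the positions $(2i-1,m)$, $i\leq n$, and these are not simple roots. Replacing the factors from $\uu'$ by their eigenvalues gives $D$, after rescaling.
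\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Realize $V$ as the space of smooth vectors of an admissible Hilbert representation. Fix a large real $s_0$. By absolute convergence and the Banach--Steinhaus theorem, $J(s_0,\cdot)$ is continuous on $V$. It is thus bounded by a Sobolev norm.

A $K_m$-finite vector $W$ is analytic, by Harish-Chandra's theorem. So for a fixed basis $X_i$ of $\g$ we have $\|X_{i_1}\cdots X_{i_l}W\|\leq C^{l+1}l!$ for all $l$; see \cite{Nel}. Proposition~\ref{shift} now gives, for $k\geq1$,
\[
|J(s_0+kh,W)|=|J(s_0,D^kW)|\leq C_1^k\,k^{2n^2k}.
\]
The factor $L(s)$ has degree $n(2n+1)$, so $|L(s_0+kh)|\geq C_2^{-k}k^{(2n^2+n)k}$. Therefore
\begin{equation}\label{decay}
|J^\circ(s_0+kh,W)|\leq C_3^k\,k^{-nk}.
\end{equation}
No nonzero function $P(s)b^s$ satisfies this bound.
\end{proof}

Only the analyticity of $W$ was used, so no analytic vector is a test vector either.

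\section{Proof of Theorem 1.3}\label{s6}

We return to $m=2n\geq4$. For an $n$-element subset $I$ of $\{1,\dots,m\}$, let $\xi_I=(\xi_i)_{i\in I}$ and put
\[
G_I(s,\xi)=b_0^s\,\frac{L(s,\wedge^2\xi_I)\,L(s,\xi_I\otimes\xi_{I^c})}{L(1-s,\wedge^2\xi_I^{-1})}.
\]
We bound $\cR$ from above, first in general position and then by deformation.

\begin{lemma}\label{generic}
If $\nu_i-\nu_j\notin\Z$ for all $i\neq j$, then $\cR\subset\sum_I\C[s]\,G_I(s,\xi)$.
\end{lemma}

\begin{proof}
Under this hypothesis, the principal series containing $\pi$ are those induced from the permutations $\chi$ of $\xi$. They are irreducible, and the standard intertwining operators between them are defined and bijective. Let $V_e\subset V$ be the span of the elementary vectors of all these $I(\chi)$. By Lemma~\ref{mult} and Theorem~\ref{jacquet}, the polar coefficients of $V_e\otimes\cS_0$ lie in the asserted space. By Lemma~\ref{replace}, the image $Q_e$ of $V_e$ in $V/\overline{\uu^kV}$ is contained in $Q_k$, and it suffices to show that $Q_e=Q_k$ for every $k$.

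Suppose not. The subspace $Q_e$ is stable under $\uu$, under the Levi subalgebra and under $K_n\times K_n$. Since $\uu$ acts nilpotently on $Q_k$, the quotient $Q_k/(Q_e+\uu Q_k)$ is a nonzero Harish-Chandra module for the Levi subgroup. By Casselman's theorem and Frobenius reciprocity, there is a nonzero $(\g,K_m)$-map $T$ from $V_0$ to a principal series induced from the \emph{upper} Borel subgroup, such that $W\mapsto(TW)(1)$ factors through $Q_k/Q_e$.

The inducing character is a permutation $\chi$ of $\xi$. Identify $V$ with $I(\chi)$. By Schur's lemma, we may assume that $T$ is the standard intertwining operator, the continuation of $f\mapsto\int_{N_m}f(u\,\cdot)\,du$. The functional $f\mapsto(Tf)(1)$ is therefore continuous on $V$ and kills $\overline{\uu V}$. Since it vanishes on $Q_e$, it vanishes on $V_e$. But for elementary $f\in I(\chi)$,
\[
(Tf)(1)=\widehat\varphi(0)\,(T'f')(1)\,(T''f'')(1),
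\]
where $T'$ and $T''$ are the corresponding operators for $\GL_n(F)$. This is not identically zero, a contradiction.
\end{proof}

For arbitrary $\xi$, put $\xi^z=(\xi_1|\cdot|_F^{z},\xi_2|\cdot|_F^{2z},\dots,\xi_m|\cdot|_F^{mz})$ and
\[
G_{I,k}(s)=\partial_z^kG_I(s,\xi^z)\big|_{z=0}.
\]

\begin{lemma}\label{deform}
For every $\pi$, we have $\cR\subset\sum_{I,k}\C[s]\,G_{I,k}$.
\end{lemma}

\begin{proof}
Let $f\in I(\xi)$ be $K_m$-finite, and let $f_z\in I(\xi^z)$ have the same restriction to $K_m$. For $\phi\in\cS_0$ and $j\geq0$, put
\[
c(s,z)=\frac1{2\pi i}\oint(w-w_0)^j\,\widehat J(s,w;W_{f_z}\otimes\phi)\,dw,
\]
where the integral is over a small fixed circle about $w_0$. The functions $c(s,0)$ span $\cR$. The continuity in Theorem~\ref{jlst} and the moderate growth of $I(\xi^z)$ are locally uniform in $z$. Also \eqref{cont} holds for $I(\xi^z)$, with coefficients polynomial in $z$. Hence $c(s,z)$ is holomorphic for $z$ in a disc about $0$.

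Lemma~\ref{generic} applies to $\xi^z$ for all but countably many $z$. So there is an $l_0$ such that, for uncountably many $z$ in the disc, $c(\cdot,z)$ is a linear combination of the functions $s^lG_I(s,\xi^z)$ with $l\leq l_0$. Among these functions choose a maximal family $y_1,\dots,y_r$ that is linearly independent over the meromorphic functions of $z$. There are $s_1,\dots,s_r\in\Omega$ with $\det(y_l(s_i,z))\not\equiv0$. Solving at these points gives meromorphic functions $a_l(z)$ such that
\[
c(s,z)=\sum_la_l(z)\,y_l(s,z)
\]
for uncountably many $z$, hence identically. Now take the constant term of the Laurent expansion at $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
The functional equations for $\pi$ and $I(\xi)$ concern the same integrals, so their $\gamma$-factors agree. Thus $L(s,\wedge^2\xi)/L(s)$ has no zeros or poles far to the left, as well as none far to the right. The $\Gamma_F$-factors can therefore be matched modulo $h\Z$, and this quotient is rational. By the hypothesis, Proposition~\ref{connection} and Lemma~\ref{deform}, the function
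\[
y(s)=b^sL(s,\wedge^2\xi)
\]
lies in the $\cF$-span of the $G_{I,k}$.

List the $G_{I,k}$ as $y_1,y_2,\dots$ in order of increasing $k$, and put $\mathcal E_j=\sum_{i\leq j}\cF y_i$. The quotient $G_I(s+h,\xi^z)/G_I(s,\xi^z)$ is rational in $(s,z)$. Differentiating in $z$ shows that, for $y_j=G_{I,k}$,
\[
y_j(s+h)\equiv\frac{G_I(s+h,\xi)}{G_I(s,\xi)}\,y_j(s)\pmod{\mathcal E_{j-1}}.
\]
In particular, each $\mathcal E_j$ is stable under $s\mapsto s+h$. Take the least $j$ with $y\in\mathcal E_j$. Then $y\equiv\mu y_j\pmod{\mathcal E_{j-1}}$ for a unique $\mu\in\cF$, and $\mu\neq0$. Shift this congruence by $h$. Since $y(s+h)/y(s)$ is rational, uniqueness shows that $\mu(s)G_I(s,\xi)/y(s)$ has period $h$. Now
\[
\frac{G_I(s,\xi)}{y(s)}=\frac{(b_0/b)^s}{L(s,\wedge^2\xi_{I^c})\,L(1-s,\wedge^2\xi_I^{-1})}.
\]
The periodicity therefore says that
\begin{equation}\label{ratio}
\frac{\mu(s)}{\mu(s+h)}=(-1)^{n(n-1)/2}\Bigl(\frac{b_0}b\Bigr)^h\,
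\frac{\prod_{i<j,\ i,j\in I}(s+a_{ij})}{\prod_{i<j,\ i,j\notin I}(s+a_{ij})},
\end{equation}
for some numbers $a_{ij}$ with $d\,a_{ij}\equiv\nu_i+\nu_j\pmod\Z$.

By \eqref{ratio}, the order of vanishing of $\mu$ along a coset of $h\Z$ is eventually constant in each direction. On all but finitely many cosets it is constant throughout. These constants are zero, because $\mu\in\cF$ has only $o(\rho)$ zeros and poles in $|s|\leq\rho$. So $\mu$ has finitely many zeros and poles, and it is rational by Hadamard's theorem.

Letting $s\to\infty$ in \eqref{ratio} shows that $n(n-1)/2$ is even, which is (1). Moreover, the left side of \eqref{ratio} has equally many zeros and poles in each coset of $h\Z$. Since $dh=2$, this gives (2).
\end{proof}

\section{Global Applications}\label{s7}

Let $\Pi$ be a unitary cuspidal automorphic representation of $\GL_m$, $m\geq2$, over a number field. We use the completed $L$-function $L(s,\Pi,\wedge^2)$ and the global Jacquet--Shalika integrals as in \cite[\S7]{JY}. There the $L$-function is written as a finite sum of global integrals of smooth cusp forms. Let $K_\infty$ be the product of the groups $K_m$ over the archimedean places.

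\begin{thm}
The function $L(s,\Pi,\wedge^2)$ is a finite sum of global Jacquet--Shalika integrals of $K_\infty$-finite cusp forms in $\Pi$ if and only if $m$ is even.
\end{thm}

\begin{proof}
For factorizable data and $\Re s\gg0$, the global integral is the product of the local ones. At a finite place $v$, with residue field of order $q_v$, the normalized local integrals span $\C[q_v^{s},q_v^{-s}]$, and they equal $1$ for unramified data; see \cite[\S7]{JY}.

If $m$ is even, take the data of Theorem~\ref{main1} at the archimedean places. At the finite places take finite sums that give the local factors, and expand the product.

If $m$ is odd, a $K_\infty$-finite cusp form in $\Pi$ is a finite sum of factorizable ones with $K_m$-finite archimedean components. Its global integral divided by $L(s,\Pi,\wedge^2)$ is thus a finite sum of terms $\prod_{v\mid\infty}J^\circ(s,W_v)$, each multiplied by a polynomial in finitely many $q_v^{\pm s}$. By \eqref{decay}, this quotient tends to $0$ along $s=s_0+2k$. So it is not the constant $1$.
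\end{proof}

\end{document}
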